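# Almost characters and commuting pairs

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $\mathcal G$ be a connected reductive group over $\mathbf F_q$, with no condition on its centre. In [L], Lusztig defines the almost characters of $\mathcal G(\mathbf F_q)$. He proves that they are well defined up to roots of $1$ and that they form a basis of the class functions. Both assertions come from a theorem on the Fourier transform attached to an arbitrary group $\Delta$ mapping onto $\mathbf Z$ with finite kernel [L, 1.3(e), 1.4(a)]. We give a short proof of that theorem in 1.1–1.4 and deduce the statement on almost characters in §2.

The method is to carry out the sum over representations in the defining formula first. The resulting formula 1.3(b) displays the Fourier matrix as a product of two block diagonal matrices. The blocks of one are character tables of finite groups. Those of the other are, up to scaling, character tables of cosets, which are invertible by Schur's lemma.

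The proof in [L] passes to a finite quotient of $\Delta$ and shows that its Fourier transform exchanges two subspaces. It then quotes from [L1] that this transform is an involution, and transports the result back to $\Delta$. Independence of choices is obtained by comparing different quotients. Another route to invertibility is Deshpande's unitarity theorem for crossed $S$-matrices [D2], which rests on the theory of modular categories. Neither is used here.

The ingredients of our proof are known. The vectors $[x,y]$ of 1.3 are Mellin transforms in the sense of Digne and Michel (see [DM]). That the untwisted Fourier transform exchanges the entries of a commuting pair is well known; see [KSSB, §5] and [ACR, Lemma 5.1]. The closest precursor is [D1, §2], where functions on twisted commuting pairs, and their bases of trace functions, serve to define Shintani descent. The fact 1.1(a) is standard, and we include its proof. The simplification comes from applying these ideas directly to the formula of [L], inside the infinite group $\Delta$, where an extension of a representation is just an invertible intertwiner.

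**0.2. Notation.** Representations are complex and finite dimensional. For a finite group $K$, $\operatorname{Irr}K$ is the set of its irreducible representations up to isomorphism. We write $Z_H(a)$ for a centralizer in a group $H$. For algebraic groups, a superscript $0$ indicates the identity component, and $g=g_sg_u$ is the Jordan decomposition.

## 1. Commuting pairs

**1.1.** By a *graded group* we mean a group $H$ together with a surjective homomorphism $\eta:H\to\mathbf Z$ whose kernel is finite. Put $H_i=\eta^{-1}(i)$. A *class function* on $H_1$ is a function invariant under conjugation by $H$. Let $E(H)$ be the set of those $\sigma\in\operatorname{Irr}H_0$ which extend to $H$, and choose an extension $\tilde\sigma$ of each.

(a) *The functions $y\mapsto\operatorname{tr}(y,\tilde\sigma)$, $\sigma\in E(H)$, form a basis of the class functions on $H_1$.*

Fix $t\in H_1$, so that $H=H_0\rtimes\langle t\rangle$ with $t$ of infinite order. An extension of $\sigma\in\operatorname{Irr}H_0$ amounts to its value at $t$, which may be any invertible solution $T$ of
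$$T\sigma(h)=\sigma(tht^{-1})T\qquad(h\in H_0).\tag{b}$$
By Schur's lemma, the space of all solutions is $\mathbf C\tilde\sigma(t)$ if $\sigma\in E(H)$, and is $0$ otherwise.

Since $\mathbf C[H_0]=\bigoplus_\sigma\operatorname{End}_{\mathbf C}(\sigma)$, every function $f$ on $H_1$ has a unique expression
$$f(kt)=\sum_{\sigma\in\operatorname{Irr}H_0}\operatorname{tr}(\sigma(k)T_\sigma)\qquad(k\in H_0)$$
with $T_\sigma\in\operatorname{End}_{\mathbf C}(\sigma)$. For $h\in H_0$, replacing $f$ by $y\mapsto f(hyh^{-1})$ replaces $T_\sigma$ by $\sigma(tht^{-1})^{-1}T_\sigma\sigma(h)$. So if $f$ is a class function, each $T_\sigma$ solves (b), and $f$ is in exactly one way a linear combination of the functions in (a). These are themselves class functions, whence (a).

(c) *Two extensions of $\sigma$ with finite image agree on $H_1$ up to a constant factor, which is a root of $1$.*

Indeed, their values at $t$ are proportional and both have finite order.

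**1.2.** We recall the definitions of [L, 1.3]. Fix a graded group $\Delta$. For $a\in\Delta$ write $Z(a)=Z_\Delta(a)$ and $Z(a)_i=Z(a)\cap\Delta_i$. If $Z(a)_1\ne\emptyset$, then $Z(a)$ is a graded group. For $i=0,1$, let $M^i(\Delta)$ be the set of $\Delta$-conjugacy classes of pairs $(a,\rho)$ with
$$a\in\Delta_i,\qquad Z(a)_1\neq\emptyset,\qquad\rho\in E(Z(a)).\tag{a}$$
Such a $\rho$ is fixed by $Z(a)$ up to isomorphism. Hence $M^i(\Delta)$ is listed without repetition by taking one $a$ from each relevant conjugacy class and all $\rho\in E(Z(a))$. For $y\in\Delta_1$ we have $Z(y)=Z(y)_0\times\langle y\rangle$, so $E(Z(y))=\operatorname{Irr}Z(y)_0$. Let $U=U(\Delta)$ be the complex vector space with basis $M^1(\Delta)$.

Let $(x,\sigma)\in M^0(\Delta)$. Choose a central element $\xi$ which is the $c$-th power of an element of $\Delta_1$, for some $c\ge1$. One exists because automorphisms of $\Delta_0$ have finite order. Choose an extension $\tilde\sigma$ of $\sigma$ to $Z(x)$ with $\tilde\sigma(\xi)=1$. One exists because $\xi$ acts in any extension by a scalar, which we can remove by twisting with a character $a\mapsto\lambda^{\eta(a)}$. As $\Delta/\langle\xi\rangle$ is finite, $\tilde\sigma$ has finite image. The Fourier transform of $(x,\sigma)$ is
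$$(x,\sigma)^\wedge=\sum_{(y,\tau)\in M^1(\Delta)}\ \sum_{\substack{w\in\Delta/\langle\xi\rangle\\ wyw^{-1}\in Z(x)}}\frac{c\,\operatorname{tr}(w^{-1}x^{-1}w,\tau)\operatorname{tr}(wyw^{-1},\tilde\sigma)}{|Z(x)/\langle\xi\rangle|\,|Z(y)/\langle\xi\rangle|}\,(y,\tau)\ \in U.\tag{b}$$
(In [L] the first trace is taken in an extension of $\tau$. This makes no difference, since $w^{-1}x^{-1}w\in Z(y)_0$.)

**1.3.** Let $X=\{(x,y)\in\Delta_0\times\Delta_1;\ xy=yx\}$, with $\Delta$ acting by simultaneous conjugation. For $(x,y)\in X$ put
$$[x,y]=\sum_{\tau\in\operatorname{Irr}Z(y)_0}\operatorname{tr}(x^{-1},\tau)\,(y,\tau)\ \in U.$$
This vector depends only on the orbit of $(x,y)$.

(a) *The vectors $[x,y]$, one for each $\Delta$-orbit in $X$, form a basis of $U$.*

Fix $y\in\Delta_1$. The orbits with second entry conjugate to $y$ correspond to the conjugacy classes of the finite group $Z(y)_0$. The matrix expressing their vectors in terms of the $(y,\tau)$ is the complex conjugate of the character table of that group, so it is invertible. Letting $y$ run over class representatives, we get (a).

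(b) *With the choices made in 1.2, we have*
$$(x,\sigma)^\wedge=\frac1{|Z(x)_0|}\sum_{y\in Z(x)_1}\operatorname{tr}(y,\tilde\sigma)\,[x,y].$$

In 1.2(b), fix the class representative $y$ and the element $w$, and sum over $\tau$:
$$\sum_\tau\operatorname{tr}(w^{-1}x^{-1}w,\tau)\,(y,\tau)=[w^{-1}xw,y]=[x,wyw^{-1}].$$
Each element of $Z(x)_1$ equals $wyw^{-1}$ for exactly one representative $y$ and exactly $|Z(y)/\langle\xi\rangle|$ values of $w$. Since $|Z(x)/\langle\xi\rangle|=c\,|Z(x)_0|$, we obtain (b).

**1.4.** We can now prove the main theorem.

(a) *Up to a root of $1$, the vector $(x,\sigma)^\wedge$ depends only on the element $(x,\sigma)$ of $M^0(\Delta)$. For any choices of $\xi$ and $\tilde\sigma$, these vectors, one for each element of $M^0(\Delta)$, form a basis of $U$.*

The right side of 1.3(b) does not involve $\xi$, and it is unchanged when $(x,\tilde\sigma)$ is conjugated by $\Delta$. So the first assertion follows from 1.1(c).

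For the second, sort the basis 1.3(a) by the conjugacy class of the first entry. This gives $U=\bigoplus_xU_x$, where $x$ runs over representatives of the $\Delta$-classes in $\Delta_0$ with $Z(x)_1\ne\emptyset$, and $U_x$ has one basis vector $[x,y]$ for each $Z(x)$-class of elements $y\in Z(x)_1$. Therefore
$$\Phi_x:f\mapsto\frac1{|Z(x)_0|}\sum_{y\in Z(x)_1}f(y)\,[x,y]$$
is an isomorphism from the class functions on $Z(x)_1$ onto $U_x$. By 1.3(b), it takes the basis 1.1(a) for $H=Z(x)$ to the vectors $(x,\sigma)^\wedge$, $\sigma\in E(Z(x))$. The theorem follows.

**1.5.** This subsection and the next are complements, not needed for the basis theorem. Give $U$ the hermitian form for which $M^1(\Delta)$ is orthonormal.

(a) *The basis in 1.4(a) is orthonormal.*

By column orthogonality of character tables, the basis 1.3(a) is orthogonal, and $[x,y]$ has squared length $n=|Z(x)_0\cap Z(y)_0|$. The $Z(x)$-class of $y$ has $|Z(x)_0|/n$ elements, because $Z(x)=Z(x)_0\langle y\rangle$. Hence the $U_x$ are mutually orthogonal, and $\Phi_x$ is an isometry for the form $|Z(x)_0|^{-1}\sum_yf(y)\overline{f'(y)}$.

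Each $\tilde\sigma$ has finite image, so we may take it to be unitary. Fix $t\in Z(x)_1$. By Schur's orthogonality relations on $Z(x)_0$, the functions $kt\mapsto\operatorname{tr}(\sigma(k)\tilde\sigma(t))$ are mutually orthogonal, of squared length $\operatorname{tr}(\tilde\sigma(t)\tilde\sigma(t)^*)/\dim\sigma=1$. This gives (a).

**1.6.** The same computation recovers the result on finite groups from which [L] starts. Let $\Gamma$ be a finite group. Let $V$ have as basis the conjugacy classes of pairs $(y,\tau)$ with $y\in\Gamma$ and $\tau\in\operatorname{Irr}Z_\Gamma(y)$. The transform $A:V\to V$ of [L1] is given by 1.2(b) with $\Gamma$ in place of $\Delta$, no conditions on degrees, and $\xi=1$, $c=1$, $\tilde\sigma=\sigma$.

The arguments of 1.3, applied to all commuting pairs in $\Gamma$, give a basis $[x,y]$ of $V$ and the formula
$$A(x,\sigma)=|Z_\Gamma(x)|^{-1}\sum_{y\in Z_\Gamma(x)}\operatorname{tr}(y,\sigma)[x,y].$$
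Column orthogonality turns this into $A[y,x]=[x,y]$.

Let $\zeta:\Gamma\to\mathbf Z/n$ be a surjective homomorphism. For $i=0,1$, let $V^i$ consist of the vectors $\sum b_{y,\tau}(y,\tau)$ supported on $\zeta(y)=i$ such that $b_{y,\tau\otimes\alpha^\zeta}=\alpha^{i-1}b_{y,\tau}$ whenever $\alpha^n=1$. The coefficients of $[x,y]$ obey this rule with $\alpha^{-\zeta(x)}$ in place of $\alpha^{i-1}$. So $V^i$ is spanned by the $[x,y]$ with $\zeta(x)=1-i$ and $\zeta(y)=i$, and we conclude:

(a) *$A$ restricts to mutually inverse isomorphisms between $V^0$ and $V^1$.*

This is [L, 1.2(d)]. The further support condition imposed there on $V^0$ is automatic: if $\zeta(x)=1$ and $\operatorname{tr}(x^{-1},\tau)\neq0$, then $\tau$ remains irreducible on $Z_\Gamma(y)\cap\ker\zeta$, by Clifford theory.

## 2. Special classes

**2.1.** We now describe the graded groups to which 1.4(a) is applied. Let $G$ be a connected reductive group over an algebraically closed field $\mathbf k$ of characteristic $0$. Let $j$ be an automorphism of $G$ of finite order and $q$ a nonzero integer.

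For a connected reductive group $\mathcal H$, [L2, 13.1] defines the special unipotent elements $u$ of $\mathcal H$ and, for each of them, a quotient $\bar A(u)$ of $Z_{\mathcal H}(u)/Z^0_{\mathcal H}(u)$. We use only that these notions are preserved by isomorphisms of algebraic groups.

Let $G^{sp}$ be the set of $g\in G$ such that $g_s^{q^r}=g_s$ for some $r\geq1$ and $g_u$ is special in $\mathcal H=Z_G^0(g_s)$. For such $g$, let $Z'(g)$ be the kernel of $Z_{\mathcal H}(g_u)\to\bar A(g_u)$. It lies between $Z_G^0(g)$ and $Z_G(g)$.

(a) *The map $g\mapsto g^q$ permutes $G^{sp}$, and $Z'(g^q)=Z'(g)$.*

Write $s=g_s$, $u=g_u$ and $u^\lambda=\exp(\lambda\log u)$. The elements $s^{q^n}$, $n\geq0$, are powers of one another, so they have the same centralizer. By the Jacobson–Morozov theorem there is a torus $T\subset\mathcal H$ such that the $T$-conjugates of $u$ are the $u^\lambda$, $\lambda\in\mathbf k^*$. Thus every $s^{q^n}u^\lambda$ lies in $G^{sp}$, and $g\mapsto s^{q^{r-1}}u^{1/q}$ is inverse to $g\mapsto g^q$.

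The $u^\lambda$ all have the same centralizer in $\mathcal H$. The torus $T$ normalizes this centralizer and, being connected, preserves each of its components. Taking $h\in T$ with $huh^{-1}=u^q$, we get $Z'(g^q)=hZ'(g)h^{-1}=Z'(g)$.

**2.2.** Form $\hat G=G\rtimes\langle F\rangle$, where $F$ has infinite order and $FaF^{-1}=j(a)$ for $a\in G$. Put $\eta(F^{-e}a)=e$. By 2.1(a), $\hat G$ acts on $G^{sp}$, with $G$ acting by conjugation and $F\cdot g=j(g^q)$, and we have
$$bZ'(g)b^{-1}=Z'(b\cdot g)\qquad(b\in\hat G).$$
In particular $Z'(g)$ is normal in the stabilizer $\hat G_g$. Put $\Delta(g)=\hat G_g/Z'(g)$. Conjugation by $b$ carries $\Delta(g)$ to $\Delta(b\cdot g)$ and preserves $\eta$.

The kernel of $\eta$ on $\Delta(g)$ is the finite group $\bar Z(g)=Z_G(g)/Z'(g)$. So $\Delta(g)$ is a graded group precisely when $g$ is conjugate to $j(g^q)$. Let $G_*^{sp}$ be the set of such $g$. For them $\Delta(g)$ is the group of [L, 2.5], because $F^{-e}a$ fixes $g$ if and only if $aga^{-1}=j^e(g^{q^e})$, and $(F^{-e}a)(F^{-e'}a')=F^{-e-e'}j^{e'}(a)a'$.

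Consider the triples $(g,a,\rho)$ where $g\in G_*^{sp}$ and $(a,\rho)$ satisfies 1.2(a) in $\Delta(g)$. Let $AC(G)$ be the set of their $G$-orbits when $i=0$, and $\mathcal C(G)$ the set of their $G$-orbits when $i=1$. Each pair $(a,\rho)$ is fixed by an element of degree $1$, so its orbits under $\Delta(g)$ and under $\bar Z(g)$ coincide. Hence, for any set $R$ of representatives of the conjugacy classes in $G_*^{sp}$,
$$AC(G)=\bigsqcup_{g\in R}M^0(\Delta(g)),\qquad\mathcal C(G)=\bigsqcup_{g\in R}M^1(\Delta(g)).\tag{a}$$
These are the index sets of [L, 2.8].

**2.3.** Let $CS(G)$ be the set of $G$-orbits of triples $(g,x,\sigma)$ with $g\in G^{sp}$, $x\in\bar Z(g)$ and $\sigma\in\operatorname{Irr}Z_{\bar Z(g)}(x)$. This is the set of [L, 2.10], with local systems replaced by their stalks. As $\hat G$ acts on the triples, $F$ permutes $CS(G)$. The following is [L, 2.11(c)].

(a) *$AC(G)$ is the set of fixed points of $F$ on $CS(G)$.*

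The orbit of $(g,x,\sigma)$ is $F$-stable if and only if some element of $F^{-1}G$ fixes the triple. This means that some $t\in\Delta(g)$ of degree $1$ commutes with $x$ and fixes the isomorphism class of $\sigma$. By the description of extensions in 1.1(b), it is equivalent to require that $g\in G_*^{sp}$ and that $(x,\sigma)$ satisfy 1.2(a).

**2.4.** Finally, let $q$ be a prime power. Let $\mathcal G$ be of type dual to $G$, with the $\mathbf F_q$-structure corresponding to $j$, and let $\mathcal F$ be the space of class functions on $\mathcal G(\mathbf F_q)$.

The definition of almost characters takes as its input Lusztig's classification: *the irreducible characters of $\mathcal G(\mathbf F_q)$ are indexed by $\mathcal C(G)$* (see [L2], [L3], [L4]). As in [L], fix such an indexing $m\mapsto\chi_m$. Let $\delta_m=\pm1$ be the sign whose product with the dual of $\chi_m$, in the sense of [DL], is an irreducible character. By 2.2(a), $m\mapsto\delta_m\chi_m$ defines an isometric isomorphism
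$$\iota:\bigoplus_{g\in R}U(\Delta(g))\longrightarrow\mathcal F.$$
The *almost character* attached to $(g,x,\sigma)\in AC(G)$ is $\iota((x,\sigma)^\wedge)$. Written out by means of 1.2(b), this is the definition in [L, 2.12(a)].

(a) *Up to a root of $1$, each almost character depends only on its index in $AC(G)$. The almost characters form a basis of $\mathcal F$, and this basis is orthonormal.*

The construction in 1.2 commutes with isomorphisms of graded groups, so the choice of $R$ does not matter. It remains to apply 1.4(a), and 1.5(a) for orthonormality, to each $\Delta(g)$ with $g\in R$.

The agreement of this basis with the characteristic functions of character sheaves is stated in [L] as a conjecture, and we make no claim about it.
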